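\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Few}{\textsc{Few}}
\newcommand{\Rich}{\textsc{Rich}}
\newcommand{\loss}{\mathrm{loss}}
\title{Online Fair Division: Ex-Post Constant MMS\\ for Subadditive Agents in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible items to $n$ agents who arrive one at a time and must be served irrevocably on arrival. We prove that a uniformly random arrival order is by itself enough for a constant fraction of the maximin share (MMS), for all monotone \emph{subadditive} valuations. Our algorithm has no advance information about the valuations. With probability $1-n^{-\Omega(1)}$, it gives \emph{every} agent a constant fraction of her MMS. The same holds for independent arrivals from an arbitrary unknown distribution.

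Earlier high-probability guarantees for stochastic arrivals needed additive valuations drawn from a short, known list of frequent types. Under adversarial order, a constant ratio is impossible already for XOS valuations. For subadditive valuations, a constant ratio was established only recently even offline.

Our main tools are online matching across parallel scenarios, reserve prices built from earlier agents, and tentative bundles that are gradually released. The guarantee is information-theoretic, and we do not optimize the constants.
\end{abstract}

\section{Introduction}

A supplier holds a fixed stock of indivisible items. Recipients come one by one, and each leaves with a bundle before the next is seen. Kulkarni, Mehta and Shahkar~\cite{KMS} asked when such a supplier can be fair \emph{ex-post}. Their benchmark is the maximin share~\cite{Bud}, the value that an agent can secure by cutting the items into $n$ bundles and taking the worst one. They named a constant-MMS online algorithm as the main goal, and asked which information about the future makes one possible.

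Their answer was a known list of $k$ additive types. For independent arrivals from an unknown distribution on this list, they obtain nearly $\frac12$-MMS with high probability, provided that $k=o(n^{1/9})$ and that no type is rare. For adversarial arrivals, the best deterministic ratio is now known to be asymptotic to $1/\sqrt k$~\cite{Zhou}.

Chawla, Huang, Kulkarni, Mehta and Shahkar~\cite{CHKMS} removed the list by randomizing against an oblivious adversary. They obtain $\frac1{24}$-MMS with probability $0.4$ for submodular valuations, and $\Omega(1/\log n)$-MMS with constant probability for XOS valuations. They also prove two barriers. Even for additive valuations, an $\alpha$-MMS algorithm must fail with probability $\Omega(\alpha^2)$. For XOS valuations, no ratio $\omega(1/\log\log n)$ is attainable with constant probability. The following example shows what goes wrong beyond submodularity.

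\begin{example}\label{ex}
An agent divides the items into $n$ equal groups, and values a set by the largest number of items that it contains from one group. She must receive a constant fraction of a single group. Even if that group is chosen at random, a later agent whose interests lie inside one group suffers a large loss with probability $1/n$. After $\Theta(n)$ such arrivals, with unrelated groupings, this is no longer a rare event.\qed
\end{example}

General subadditive valuations are harder still, because deleting a small random fraction of a bundle can destroy most of its value. Even offline, a constant ratio was obtained only recently, by Neogi, Pashkovich and Swamy~\cite{NPS}; see also~\cite{Const}. This leaves the following question.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\centering Q. Can every arriving agent receive a constant fraction of her MMS, with probability tending to one, when nothing is known about the valuations except that they are subadditive?}}
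\end{center}

\paragraph{Our Contributions.} The answer is yes as soon as the \emph{order} of arrival is random. The valuations themselves may be chosen by an adversary.

\begin{theorem}\label{thm:main}
There is an absolute constant $\alpha>0$ and a randomized online algorithm, knowing only $n$ and the set of items, with the following property. If any $n$ agents with monotone subadditive valuations arrive in uniformly random order, then with probability $1-O(n^{-1/10000})$ every agent $i$ receives a bundle of value at least $\alpha\cdot\MMS_i$.
\end{theorem}

Conditioned on their multiset, independent draws from one distribution arrive in uniformly random order. This gives the following corollary.

\begin{corollary}
The same algorithm has the same guarantee when the valuations are drawn independently from any unknown distribution over monotone subadditive valuations.
\end{corollary}

Thus, at the cost of a smaller constant, the stochastic model of~\cite{KMS} needs no additivity, no list of types, no bound on their number and no bound on their probabilities. The corollary also covers stochastic arrivals in which each type is itself a distribution over valuations, a setting left open in~\cite{KMS}. Theorem~\ref{thm:main} shows that both barriers of~\cite{CHKMS} disappear under random order. To our knowledge, no constant online guarantee was previously known for XOS valuations under stochastic or random-order arrivals.

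The form of the guarantee cannot be improved. No ratio above $\frac12$ is possible even offline~\cite{GHSSY}. The failure probability must be $\Omega(\alpha^2/n)$, because the additive lower bound of~\cite{CHKMS} uses one special agent followed by $n-1$ identical ones, and this order occurs with probability $1/n$. On the other hand, our $\alpha$ is very small, and we make no claim about running time.

\paragraph{Other Related Work.}
\textit{Offline MMS for subadditive valuations.} The ratio $1/9$ of~\cite{NPS} followed the ratio $\Omega(1/\log^*n)$ of Li and Sun~\cite{LS}. We use one idea from each paper: the packing linear program of~\cite{NPS} and the bidding strategy of~\cite{LS}. Both papers merge overlapping allocations after seeing all agents, and~\cite{NPS} also uses local search. Neither step is available online.

\medskip\noindent\textit{Online welfare maximization.} Correa and Cristi~\cite{CC} proved a constant prophet inequality for subadditive buyers, using reserve prices that mirror the buyers' bids. Chawla and Dang~\cite{CD} obtain a constant ratio from one sample per buyer. Our reserve prices follow the mirroring idea, and we exchange samples with real arrivals as in~\cite{RWW}. These works bound expected total value and may leave many buyers with nothing. We have no free samples and may leave out no agent.

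\medskip\noindent\textit{Chores.} Online agent arrivals with chores are studied in~\cite{LLMW,LWW}.

\section{Notation and Preliminaries}

Let $[n]=\{1,\dots,n\}$. For a vector $w\in\mathbb R_{\ge0}^M$, write $w(S)=\sum_{g\in S}w(g)$.

\subsection{Problem Setting and Maximin Share}

The finite set $M$ of items and the number $n$ of agents are known. Every valuation $v:2^M\to\mathbb R_{\ge0}$ is monotone, has $v(\emptyset)=0$, and satisfies $v(S\cup T)\le v(S)+v(T)$. An agent reveals her valuation on arrival, and irrevocably receives a set of \emph{free} (not yet allocated) items. Items may remain unallocated. If a step of an algorithm cannot be carried out, the agent receives nothing and we count the run as a failure.

\begin{definition}[Maximin Share]
$\MMS_i=\max\min_{j\in[n]}v_i(P_j)$, where the maximum is over partitions $(P_1,\dots,P_n)$ of $M$.
\end{definition}

We scale each valuation on arrival so that $\MMS_i=1$. If $|M|<n$, all shares are zero. Otherwise, an agent with share zero may be treated as having value $1$ for every nonempty set.

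\begin{definition}[Rich Valuations]
A valuation is \emph{$(N,a)$-rich in $X$} if $X$ contains at least $N$ disjoint sets, each of value at least $a$.
\end{definition}

By scaling, every result for $(N,1)$-rich valuations applies to $(N,a)$-rich ones.

Throughout, the size parameter ($n$ or $k$) is assumed to be sufficiently large. An event has \emph{overwhelming probability} if it fails with probability smaller than every inverse polynomial in that parameter. We intersect polynomially many such events without comment. We use Chernoff bounds for independent variables, for sampling without replacement~\cite{Hoe}, and for indicators of nonempty bins when balls are thrown independently~\cite{DR}.

\subsection{Tools}

\begin{lemma}[Coloring]\label{lem:color}
Let $v$ be $(N,a)$-rich in $X$, and color the items independently and uniformly with $c$ colors. For each color, with probability at least $1-e^{-N/(8c)}$, $v$ is $(\frac N{2c},\frac ac)$-rich in the items of $X$ of that color.
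\end{lemma}
\begin{proof}
Each of the disjoint sets has value at least $a/c$ in some color. By symmetry it has this value in the given color with probability at least $1/c$. These events are independent, so the Chernoff bound applies.
\end{proof}

\begin{lemma}[Bag-filling]\label{lem:bag}
Let $r$ be a positive integer and $\tau=1/(4r)$. If $v(P)\ge\frac12$ and every item of $P$ has value less than $\tau$, then $v$ is $(r,\tau)$-rich in $P$.
\end{lemma}
\begin{proof}
Fill each bag until its value reaches $\tau$. Every bag has value less than $2\tau$, so value at least $2\tau$ remains after any $r-1$ or fewer bags.
\end{proof}

The next lemma is from~\cite{LS}, where it is adapted from earlier work of Neogi, Pashkovich and Swamy.

\begin{lemma}[Bidding]\label{lem:bid}
If $v(P)\ge a>0$, there is a random vector $b\ge0$, supported on $P$ and with $b(P)\le1$, such that for every $p\ge0$ with $p(P)\le\frac12$,
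\[\Pr\big[v(\{g\in P:b(g)>p(g)\})\ge a/2\big]\ge\tfrac12.\]
\end{lemma}
\begin{proof}
Let $\Gamma$ be the finite set of nonnegative vectors on $P$ with sum at most $1$ whose entries are multiples of $1/(2|P|)$. Say that $x$ beats $y$ if $v(\{g\in P:x(g)\ge y(g)\})\ge a/2$. By subadditivity, for all $x,y\in\Gamma$, at least one beats the other. So any distribution on $\Gamma$ beats an independent copy of itself with probability at least $\frac12$. By the minimax theorem, some random $b\in\Gamma$ beats every $y\in\Gamma$ with probability at least $\frac12$. Given $p$, let $y(g)$ be the least multiple of $1/(2|P|)$ strictly above $p(g)$. Then $y\in\Gamma$, and the claim follows.
\end{proof}

We call $b$ a \emph{bid on $P$}. The following dichotomy is a version of the one in~\cite{NPS}.

\begin{lemma}[Dichotomy]\label{lem:dich}
Let $F\ge8$ and $\theta>0$. Either $v$ is $(F/32,\theta/2)$-rich in $X$, or there is $w\ge0$ with $w(X)\le F$ such that every $S\subseteq X$ with $w(S)<1$ has $v(S)<\theta$.
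\end{lemma}
\begin{proof}
Minimize $w(X)$ over $w\ge0$, subject to $w(S)\ge1$ whenever $v(S)\ge\theta$. Suppose that the optimum exceeds $F$. By duality, there is a random set of value at least $\theta$ that contains each item with probability at most $1/F$. Draw $f=\lfloor F/4\rfloor$ independent copies of it, each with a bid. The other bids have expected total at most $f/F\le\frac14$ on a given copy. By Markov's inequality and Lemma~\ref{lem:bid}, with probability at least $\frac14$ the items on which that copy is the unique highest bidder have value at least $\theta/2$. These sets of items are disjoint, and in some outcome at least $f/4\ge F/32$ copies succeed.
\end{proof}

\begin{lemma}[Feldman, Friedman and Pippenger {\cite[Proposition 1]{FFP}}]\label{lem:ffp}
Suppose that in a finite bipartite graph, every set of $x\le2k$ left vertices has at least $2x$ neighbors. Then there is an online strategy that, for any sequence of at most $k$ distinct left vertices, matches each one on arrival to a previously unmatched neighbor.
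\end{lemma}

\section{Technical Overview}

We build the algorithm in three layers. Each layer uses the preceding ones.

\subsection{Few Agents in Adversarial Order}

The earliest agents must be served before anything has been learned. We show that this is possible when each of them has polynomially more bundles than there are agents to serve.

\begin{theorem}\label{thm:few}
For each $\gamma\in(0,1]$ there is $\beta_\gamma>0$ such that the following holds for large $k$. Fix any sequence of $k'\le k$ agents who are $(k^{1+\gamma},1)$-rich in $X$. The online algorithm \Few$(X,k,\gamma)$ gives all of them value at least $\beta_\gamma$ with probability at least $1-1/k$. Moreover, it allocates any given item with probability at most $k'/k^{1+\gamma/2}$.
\end{theorem}

\noindent\textbf{Algorithm and Analysis Idea.} We maintain many allocations in parallel, and a secret random one is real. An agent spreads a bundle over a constant number of these scenarios, so that in one of them she gets a constant fraction of its value. Each item decides its scenario by online matching in an expander. The use of parallel scenarios is in the spirit of Feige's offline rounding~\cite{Fei}.

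\subsection{Rich Agents from an Unknown Distribution}

Independence lets us replace the polynomial surplus of bundles by a constant factor.

\begin{theorem}\label{thm:rich}
There are constants $A\ge1$ and $\beta>0$ such that the following holds. Let $k$ agents be drawn independently from an unknown, finitely supported distribution over valuations that are $(Ak,1)$-rich in $X$. The online algorithm \Rich$(X,k)$ gives all of them value at least $\beta$ with probability $1-O(k^{-1/20})$.
\end{theorem}

\noindent\textbf{Algorithm and Analysis Idea.} By Lemma~\ref{lem:dich}, an agent either is rich enough for \Few, or has a weight function whose small sets are nearly worthless to her. We learn a common weight function from the first agents. Agents who depend on items where their own weight exceeds the common one, like the later agent in Example~\ref{ex}, seldom collide with each other. They are served from a separate pool.

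The remaining agents bid against reserve prices generated from earlier agents. This protects later agents from allocations made in the current stage, but there are $\Theta(\log k)$ stages. To avoid losing a factor per stage, we give early agents many disjoint tentative bundles and release half of them at each new stage. Each of the two protections works with constant probability by symmetry. The common weights and concentration on the cube raise this to overwhelming probability.

\subsection{High-Valued Items}

An agent whose share comes from single items need not be rich enough for Theorem~\ref{thm:rich}. If most agents are like this, there may be no slack at all. As in~\cite{KMS}, we single out the items that are widely high-valued, though we must learn them from the first arrivals. If the agents disagree substantially about these items, their disagreement creates slack. If they nearly agree, we compute how many agents must be served from the other items, and select that many early on.

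\section{Adversarial Arrival of Few Agents}

In this section we prove Theorem~\ref{thm:few}. Put
\[q=\lceil k^{1+\gamma/2}\rceil,\qquad s=\lceil k^{1+\gamma/4}\rceil,\qquad \kappa=\lceil24/\gamma\rceil,\qquad c=\lceil12/\gamma\rceil.\]

\begin{lemma}\label{lem:exp}
There are lists $H_1,\dots,H_k$ of subsets of $[q]$ of size at most $\kappa$, called edges, such that:
\begin{enumerate}[label=(\roman*),nosep]
\item every $s$-element subset of $[q]$ contains an edge from each list;
\item any $x\le2k$ entries of the lists together cover at least $2x$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Let each list have $Z=\lceil q(q/s)^\kappa\rceil$ entries, each formed by $\kappa$ independent uniform elements. Property (i) fails with probability at most $k2^q\exp(-Z(s/q)^\kappa)\le k(2/e)^q$. Property (ii) fails with probability at most
\[\sum_{x=1}^{2k}\big(kZq^2(4k/q)^\kappa\big)^x.\]
The base is at most $2kq^3(4k/s)^\kappa=O_\gamma(k^{5.5-6})$. Both probabilities tend to zero.
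\end{proof}

By (ii), Lemma~\ref{lem:ffp} applies to the incidence graph between entries and $[q]$. Every item runs its own copy of that matching strategy.

\subsection{Description of \Few}

Color $X$ randomly with $c$ colors. In each color, independently, keep $q$ tentative allocations called \emph{scenarios}, and choose a uniformly random one to be real. When the $t$-th agent arrives, do the following in each color in which she is $(q,1/c)$-rich.
\begin{enumerate}[nosep]
\item Fix $q$ disjoint sets of value at least $1/c$ in this color, and set $U=[q]$.
\item While $|U|\ge s$, choose an edge $e\subseteq U$ from $H_t$ and a set $P$ of hers that has not been used yet. Each item of $P$ presents $e$ to its matching strategy and receives an element of $e$. This divides $P$ into sets $P_u$, $u\in e$. Choose $u$ with $v(P_u)\ge1/(c\kappa)$, assign $P_u$ to the agent in scenario $u$, and remove $u$ from $U$.
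\item Give the agent her bundle in the real scenario.
\end{enumerate}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
The loop runs at most $q$ times. The edge exists by (i), and $u$ exists by subadditivity. An item presents at most one entry per agent, and different agents use different lists. Its matching strategy therefore always succeeds, and no scenario assigns it twice. The item is assigned in at most $k'$ scenarios. The scenarios do not depend on which one is real, so the item is allocated with probability at most $k'/q$.

By Lemma~\ref{lem:color}, with overwhelming probability every agent is $(q,1/c)$-rich in every color. In one color, an agent is then unserved with probability less than $s/q\le2k^{-\gamma/4}$. She is unserved in all colors with probability at most $2^ck^{-3}$. A union bound proves the theorem with $\beta_\gamma=1/(c\kappa)$.
\end{proof}

We will apply \Few\ to random sequences of agents. These sequences will always be independent of its internal randomness.

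\section{Stochastic Arrival of Rich Agents}

In this section we prove Theorem~\ref{thm:rich}. The main step is the following proposition, which handles agents who share a common weight function. We prove it in Section~\ref{sec:light}.

\begin{proposition}\label{prop:light}
Let $u\ge0$ be a known vector on the items, and let $N=1024k$. Let $k$ agents be drawn independently from an unknown, finitely supported distribution $\D$. Suppose that each valuation $v$ in its support comes with $N$ disjoint sets, called parts, such that every part $P$ satisfies
\[v(P)\ge1,\qquad u(P)\le k^{1/3},\qquad v(S)<\tfrac1{24}\ \text{ for all $S\subseteq P$ with $u(S)<1$}.\]
Fix a residue class modulo $1024$, and call the $t$-th agent a target if $t>4\sqrt k$ and $t$ is in this class. There is an online algorithm that, with overwhelming probability, gives every target value at least $1/16$.
\end{proposition}

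\subsection{The Algorithm \Rich}

Set $c=1027$, $A=4100c$, $\theta=1/(48c)$, $F=k^{1.1}$ and $R=\lceil k^{0.2}\rceil$. Color $X$ randomly with $c$ colors, giving classes $X_1,X_2,X_3$ and $1024$ further classes.

Call an agent \emph{flexible} if she is $(F/32,\theta/2)$-rich in $X$, and put $w_i=0$ for her. For any other agent $i$, let $w_i$ be the vector from Lemma~\ref{lem:dich}, chosen as a function of $v_i$. After the first $R$ agents, define
\[u(g)=\max_{i\le R}w_i(g),\qquad\text{and for $i>R$,}\quad H_i=\{g\in X:w_i(g)>u(g)\}.\]
A non-flexible agent $i>R$ is \emph{heavy} if she is $(Ak/2,\frac12)$-rich in $H_i$, and \emph{light} otherwise. By subadditivity, a light agent is $(Ak/2,\frac12)$-rich in $X\setminus H_i$. Agents are served as follows.

\begin{enumerate}
\item Flexible agents $i>R$ are served by \Few$(X_1,k,0.05)$.
\item A heavy agent fixes $k$ disjoint subsets of $H_i\cap X_2$ of value at least $1/(2c)$, and picks one of them, $Q_i$, uniformly at random. Let $T_i$ be the union of the sets picked by earlier heavy agents. If $w_i(Q_i\cap T_i)<1$, she receives $Q_i\setminus T_i$.
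\item Light agents are numbered in order of arrival and shown to $1024$ copies of the algorithm of Proposition~\ref{prop:light}. Each copy has its own color class and its own residue class. Valuations are multiplied by $2c$.
\item The \emph{exceptional} agents are the first $R$ agents, the heavy agents not served in step 2, and the light agents numbered at most $4\sqrt k$. They are served by \Few$(X_3,\lceil2k^{0.95}\rceil,0.05)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:rich}]
By Lemma~\ref{lem:color}, with overwhelming probability every agent is rich enough for the step that serves her. Indeed, flexible agents are $(k^{1.05},\theta/(2c))$-rich in $X_1$. All agents are $(k,1/c)$-rich in $X_3$, and $\lceil2k^{0.95}\rceil^{1.05}\le k$. Heavy agents are $(1025k,1/(2c))$-rich in $H_i\cap X_2$. Light agents are $(1025k,1/(2c))$-rich in each color class outside $H_i$. An agent for whom the relevant condition fails is skipped.

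\emph{Heavy agents.} A heavy agent served in step 2 gets value at least $1/(2c)-\theta$. Put $Q_i=\emptyset$ for agents who pick no set. By symmetry among agent $j$ and the first $R$ agents, $\Pr[g\in H_j]\le1/R$ for every item $g$. For distinct $i,j>R$, the vector $w_i$ is independent of $H_j$, so
\[\E[w_i(Q_i\cap Q_j)]\le\frac1{k^2}\sum_g\E[w_i(g)]\Pr[g\in H_j]\le\frac F{k^2R}\le k^{-1.1}.\]
The number of exceptional heavy agents is at most $\sum_{j<i}w_i(Q_i\cap Q_j)$, whose expectation is at most $k^{0.9}$. With probability $1-k^{-0.05}$, it is at most $k^{0.95}$. There are then at most $2k^{0.95}$ exceptional agents in all, and Theorem~\ref{thm:few} handles steps 1 and 4.

\emph{Light agents.} Condition on the coloring and on the first $R$ agents. The light agents who are not skipped form an initial segment of an i.i.d.\ sequence of length $k$. Since $u(X)\le RF\le2k^{1.3}$, fewer than $k$ disjoint sets can have $u$-weight above $k^{1/3}$. So in each color a light agent has $1024k$ parts outside $H_i$, of value at least $1/(2c)$ and $u$-weight at most $k^{1/3}$. Outside $H_i$ we have $w_i\le u$, so $u(S)<1$ implies $2c\,v_i(S)<2c\theta=1/24$. Proposition~\ref{prop:light} applies.
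\end{proof}

\subsection{Light Agents}\label{sec:light}

We first show that a random half of many small pieces can be deleted without great harm.

\begin{lemma}[Halving]\label{lem:half}
Let $W$ be a random set containing each item with probability at most $1/N$, with $\Pr[v(W)\ge a]\ge\pi$. Suppose that $v(S)\le\theta$ whenever $S$ is a subset of a possible value of $W$ and $u(S)<1$. Let $Y_i^0,Y_i^1$ $(i\in[h])$ be fixed, pairwise disjoint sets of $u$-weight at most $B$. Put $Y(x)=\bigcup_iY_i^{x_i}$. Then all but a $2\exp(-\pi^2N^2/(16B^2h))$ fraction of the vectors $x\in\{0,1\}^h$ satisfy
\[\Pr_W\big[v(W\setminus Y(x))\ge a/2-\theta\big]\ge\pi/4.\]
\end{lemma}
\begin{proof}
Let $G$ be the set of $y$ with $\Pr_W[v(W\setminus Y(y))\ge a/2]\ge\pi/2$. If $\bar y$ is the complement of $y$, then $W\setminus Y(y)$ and $W\setminus Y(\bar y)$ cover $W$. Hence $G$ contains $y$ or $\bar y$, and has measure at least $\frac12$.

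Let $f(x)$ be the Hamming distance from a uniform $x$ to $G$, and let $\mu=\E f$. The bounded differences inequality~\cite{McD} gives $\frac12\le e^{-2\mu^2/h}$ and $\Pr[f\ge\rho]\le e^{-2(\rho-\mu)_+^2/h}$. Multiplying these, $\Pr[f\ge\rho]\le2e^{-\rho^2/h}$. Take $\rho=\pi N/(4B)$.

If $x$ is within distance $\rho$ of some $y\in G$, then $Z=Y(x)\setminus Y(y)$ has $u(Z)\le\rho B$. By Markov's inequality, $\Pr_W[u(W\cap Z)\ge1]\le\rho B/N=\pi/4$. Finally, $W\setminus Y(y)\subseteq(W\setminus Y(x))\cup(W\cap Z)$, and subadditivity finishes the proof.
\end{proof}

\subsubsection{Description of the Algorithm}

Let $L=\lceil\log_4k\rceil$. For $\ell=\lceil L/2\rceil,\dots,L-1$, \emph{stage} $\ell$ consists of the agents $4^\ell+1,\dots,\min\{4^{\ell+1},k\}$. Every target lies in a stage. Within stage $\ell$, write
\[h=4^\ell,\qquad q=2^{L-1-\ell},\qquad Q=128q.\]
Then $h\ge\sqrt k$, $hq^2\le k$ and $hQ\le N/8$.

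\medskip\noindent\textit{Lots.} A target arriving in stage $\ell$ is assigned $q$ disjoint tentative bundles, called \emph{lots}, indexed by $\{0,1\}^{L-1-\ell}$. She draws a secret uniform index and leaves with the corresponding lot. At the start of each later stage, the next bit of her index is revealed. Her lots that disagree with that bit are \emph{released}, and the others remain \emph{held}. Her real lot is held forever. New lots will always avoid held lots, so the real allocation is feasible. No decision depends on an unrevealed bit.

\medskip\noindent\textit{Tickets.} A \emph{ticket} for $v$ consists of $Q$ distinct parts of $v$, chosen uniformly at random, with an independent bid on each. The sum $b$ of these bids has total at most $Q$, and its support has $u$-weight at most $Qk^{1/3}$.

\medskip\noindent Stage $\ell$ runs as follows.
\begin{enumerate}[nosep]
\item Reveal one bit for each earlier target, and release lots accordingly.
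\item Draw a fresh ticket for each of the $h$ earlier agents, whether or not she is a target. Call these the \emph{sample tickets}. The \emph{reserve} $\rho(g)$ is their highest bid on $g$.
\item Let a target with valuation $v$ arrive. A part $P$ with bid $b$ \emph{wins} the items $g\in P$ that have $b(g)>\rho(g)$ and lie in no held lot. A ticket is \emph{good} if at least $q$ of its parts win sets of value at least $1/16$.
\item If a random ticket for $v$ is good with probability at least $1/128$, draw one conditioned on being good, and make $q$ of these won sets her lots. Otherwise she \emph{fails}: she draws an unconditioned ticket and is assigned $q$ empty lots.
\end{enumerate}

\subsubsection{Analysis}

\begin{proof}[Proof of Proposition~\ref{prop:light}]
Fix a target $t$ in stage $\ell$, and condition on her valuation $v$, which is independent of everything before her arrival. It suffices to show that, with overwhelming probability, she does not fail.

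\emph{Step 1: removing adaptivity.} Let $\nu$ be the law of a valuation from $\D$ together with a ticket for it. Given the current state, the valuation and ticket of the next target have some density $f\le128$ with respect to $\nu$. We may therefore generate the targets of this stage before $t$ by rejection sampling, as in the coupling of~\cite{HRS}. Take a stream of independent draws from $\nu$, independent of the earlier stages, the sample tickets and the revealed bits. Scan it, and accept each term with probability $f/128$ for the current density $f$. Each term is accepted with conditional probability exactly $1/128$.

The stage has at most $3h/1024+1\le h/256$ targets. So, except with probability $e^{-h/1024}$, all tickets of this stage before $t$ are among the first $h$ terms. Call these terms the \emph{stream tickets}.

\emph{Step 2: outbidding all tickets.} Let $p(g)$ be the highest bid on $g$ among the $h$ sample tickets and the $h$ stream tickets. The total of $p$ is at most $2hQ\le N/4$. Let $P$ be a uniformly random part of $v$, let $b$ be a bid on it, and put $W_0=\{g\in P:b(g)>p(g)\}$. By Markov's inequality and Lemma~\ref{lem:bid},
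\[\Pr_{P,b}[v(W_0)\ge\tfrac12]\ge\tfrac14.\]
Each item lies in $W_0$ with probability at most $1/N$.

\emph{Step 3: lots of the current stage.} The sample tickets and stream tickets, with their valuations, are $2h$ independent draws from $\nu$. We may generate them by drawing $h$ pairs $(\xi_i^0,\xi_i^1)$ and a uniform $x\in\{0,1\}^h$, and letting $\xi_i^{x_i}$ be the $i$-th stream ticket and $\xi_i^{1-x_i}$ the $i$-th sample ticket.

Condition on the pairs, which determine $p$. Assign each item with $p(g)>0$ to a ticket attaining $p(g)$, breaking ties by the labels of the tickets. Let $Y_i^z$ be the set assigned to $\xi_i^z$. If a stream ticket bids strictly above the reserve on $g$, then $g\in Y(x)$. Thus $Y(x)$ contains all lots created in this stage before $t$.

Apply Lemma~\ref{lem:half} with $B=Qk^{1/3}$ and $\theta=1/24$. Since $N^2/(B^2h)\ge64k^{1/3}$, with overwhelming probability the set $W_1=W_0\setminus Y(x)$ satisfies
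\[\Pr_{P,b}[v(W_1)\ge\tfrac14-\tfrac1{24}]\ge\tfrac1{16}.\]

\emph{Step 4: lots of earlier stages.} Now condition on the earlier stages, the pairs and $x$. The bits $x'$ revealed at the start of this stage are still independent and uniform. Just before the release, each of the at most $h$ earlier targets held two groups of $q$ lots. These groups are pairwise disjoint and have $u$-weight at most $B$. The vector $x'$ selects the groups that remain held; call their union $Y'(x')$. By Lemma~\ref{lem:half} again, with overwhelming probability the set $W_2=W_1\setminus Y'(x')$ satisfies
\[\Pr_{P,b}[v(W_2)\ge\tfrac1{16}]\ge\tfrac1{64},\]
because $\frac12(\frac14-\frac1{24})-\frac1{24}=\frac1{16}$.

\emph{Conclusion.} Suppose that the events of Steps 1, 3 and 4 hold. Since $p\ge\rho$, the set that $(P,b)$ wins at time $t$ contains $W_2$. In expectation, at least $Q/64=2q$ parts of a random ticket therefore win value at least $1/16$. At most $Q$ parts can do so. Hence the ticket is good with probability at least $(2q-q)/Q=1/128$.
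\end{proof}

\subsection{From Independent Draws to Random Order}

\begin{corollary}\label{cor:ro}
A fixed population of known size $n'$ arrives in uniformly random order. At most $k$ of its members are marked, the marks are visible on arrival, and every marked agent is $(16Ak,1)$-rich in $X$. An online algorithm gives all marked agents value at least $\beta/2$ with probability $1-O(k^{-1/20})$.
\end{corollary}
\begin{proof}
Color $X$ with two colors. With overwhelming probability, all marked agents are $(4Ak,\frac12)$-rich in both. Use one color for the first $\lceil n'/2\rceil$ arrivals and the other for the rest.

Each half is a uniform sample without replacement, and can be converted online into independent uniform draws from the population. Having seen $i$ agents of the half, repeat a uniformly random one of them with probability $i/n'$, and otherwise take the next arrival. Feed the marked terms to \Rich\ with parameter $4k$, and leave bundles assigned to repeats unallocated.

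Until the half is exhausted, each term is new with probability at least $\frac12$. With probability $1-e^{-\Omega(k)}$, the half is exhausted within $2\max\{n',k\}$ terms, and at most $4k$ of these terms are marked. The marked terms are i.i.d., so Theorem~\ref{thm:rich} applies.
\end{proof}

\section{Random Arrival of Arbitrary Subadditive Agents}

We now prove Theorem~\ref{thm:main}. Let $k_0$ be an integer such that \Rich\ fails with probability at most $\frac14$ for all $k\ge k_0$. Set
\[\delta=\epsilon=10^{-3},\qquad r=\lceil\max\{1200A/\epsilon,\ 4Ak_0\}\rceil,\qquad\tau=1/(4r).\]
We call an agent \emph{satisfied} if she receives at least a suitable absolute constant value.

Fix an MMS partition for every agent, and call its $n$ bundles her \emph{parts}. An item is \emph{high-valued} for her if its value is at least $\tau$. For each part choose a \emph{token}: a high-valued item in it if there is one, and otherwise a dummy symbol that is used nowhere else. Let $\Lambda_i$ be the set of the $n$ tokens of agent $i$. She is \emph{far} if more than $n/2$ of them are dummies.

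\subsection{A Constant-MMS-competitive Algorithm}

Color $M$ randomly with $1/\epsilon$ colors. Let $M_1,M_2$ be two of the classes, and let $M_0$ be the union of the others. Let $B_1,B_2,B_3$ be the first three consecutive blocks of arrivals, of sizes $\lceil n^\delta\rceil$, $\lceil n^{1-3\delta}\rceil$ and $\lceil n^{1-\delta}\rceil$. After $B_1$, define
\[C=\{g\in M:\ g\text{ is a token of more than half of }B_1\},\qquad d_i=|\Lambda_i\triangle C|.\]
Then $|C|\le2n$ and $\big||C|-n\big|\le d_i\le3n$, and every far agent has $d_i>n/2$. In the analysis, $\bar d$ denotes the mean of $d_i$ over all agents outside $B_1$.

If $\sum_{i\in B_2}d_i<n/2$, we are in the \emph{concentrated case}, and the \emph{opening} consists of $B_1$ and $B_2$. Otherwise we are in the \emph{dispersed case}, and the opening also includes $B_3$. During the opening:
\begin{itemize}[nosep]
\item far agents are served by \Few$(M_1,\lceil3n^{1-\delta}\rceil,\delta/2)$;
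\item every other agent takes a free token in $M_0$, chosen from $C$ if $C$ is defined and this is possible.
\end{itemize}
Let $N'$ be the set of agents after the opening, so $|N'|=n-o(n)$. They are served as described in Section~\ref{sec:disp} or Section~\ref{sec:conc}, according to the case. Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:open}, \ref{lem:disp} and~\ref{lem:conc} by a union bound.

\begin{lemma}\label{lem:open}
With probability $1-O(n^{-\delta/5})$, all of the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item Every agent of the opening is satisfied.
\item Every item of $C$ is a token of at least $0.3n$ agents. Every other token belongs to at most $0.7n$ agents.
\item In the concentrated case, $\bar d\le n^{4\delta}$, every agent of the opening takes one item, and at most $|B_1|$ of these items are outside $C$.
\item In the dispersed case, $\bar d\ge n^{2\delta}$. The mean $\hat d$ of $d_i$ over $B_3$ lies in $[\bar d/2,2\bar d]$, and the mean $d'$ over $N'$ is at least $\bar d/2$. The far agents of the opening receive at most $\epsilon\bar d$ items of $C$.
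\end{enumerate}
\end{lemma}
\begin{proof}
(a) With overwhelming probability, every agent is $(\epsilon n/2,\epsilon)$-rich in $M_1$, and every agent who is not far has at least $n/4$ tokens in $M_0$. The opening has at most $3n^{1-\delta}$ agents, and $(3n^{1-\delta})^{1+\delta/2}=o(n)$. Apply Theorem~\ref{thm:few}.

(b) Apply the Chernoff bound to each of the at most $n^2$ tokens.

(c) Given $B_1$, if $\bar d>n^{4\delta}$, then $\sum_{B_2}d_i$ has mean at least $n^{1+\delta}$ and terms at most $3n$. With overwhelming probability, we are then in the dispersed case.

There are at most $2\bar d$ far agents outside $B_1$. So $\bar d\le n^{4\delta}$ is possible only if the instance has at most $3n^{4\delta}$ far agents. For such an instance, $B_1$ contains a far agent with probability $O(n^{5\delta-1})$. In the concentrated case, each agent of $B_2$ has more than $n/2$ tokens in $C$. With overwhelming probability at least $n/4$ of them are in $M_0$, so she takes an item of $C$.

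(d) Condition on $B_1$. If $\bar d<n^{2\delta}$, the dispersed case has probability $O(n^{-\delta})$ by Markov's inequality. Suppose that $\bar d\ge n^{2\delta}$. The Chernoff bound gives the claim about $\hat d$. With probability $1-O(n^{-\delta})$ we have $\sum_{B_2\cup B_3}d_i\le n\bar d/4$, which gives the claim about $d'$.

The expected number of far agents in the opening is at most $|B_1|+O(\bar dn^{-\delta})=O(\bar dn^{-\delta})$. We have $(n^{1-\delta})^{1+\delta/4}\ge n^{1-4\delta/5}$. By the last part of Theorem~\ref{thm:few}, these agents receive in expectation at most $|C|\cdot O(\bar dn^{-\delta})/n^{1-4\delta/5}=O(\bar dn^{-\delta/5})$ items of $C$. Apply Markov's inequality.
\end{proof}

\subsection{Dispersed High-Valued Items}\label{sec:disp}

\paragraph{Description of the algorithm.}
A part is \emph{clean} if its token is a dummy and it contains at most $1/\epsilon$ items of $C$. Let $\sigma_i$ be the number of clean parts of agent $i$, plus an independent uniform number in $(0,1)$ that serves to break ties. Define
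\[\hat K(y)=\frac n{|B_3|}\,\big|\{i\in B_3:\sigma_i>y\}\big|,\qquad D=\min\{y\ge\epsilon\hat d:\hat K(y)\le8y\}.\]
An agent of $N'$ is \emph{marked} if $\sigma_i>D$. Let $U$ be $M_0\cup C$ minus the items given to far agents in the opening.
\begin{itemize}[nosep]
\item Marked agents are served from $M_2\setminus C$ by Corollary~\ref{cor:ro}, with $k=\lceil17D\rceil$.
\item An unmarked agent \emph{proposes} a uniformly random token of hers. She takes it if it is a free item of $U$. Otherwise she takes any free item of $\Lambda_i\cap U$.
\end{itemize}
The two pools are disjoint, and $M_2\setminus C$ was untouched in the opening.

\begin{lemma}\label{lem:disp}
The probability that the dispersed case occurs, (a)--(d) hold, and some agent of $N'$ is unsatisfied is $O(n^{-\delta/10})$.
\end{lemma}
\begin{proof}
Note that $D\ge\epsilon n^{2\delta}/2$. Let $K$ be the number of marked agents.

\emph{Marked agents.} Given $B_1$ and the numbers $\sigma_i$, there are at most $n+1$ different sets $\{i:\sigma_i>y\}$. Apply Chernoff bounds to their intersections with $B_3$ and with $B_2\cup B_3$. With overwhelming probability, for all $y$,
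\[\hat K(y)/2-n^{1.5\delta}\le\big|\{i\in N':\sigma_i>y\}\big|\le2\hat K(y)+n^{1.5\delta}.\]
The jumps of $\hat K$ are at most $n^\delta$, so $D>\epsilon\hat d$ implies $\hat K(D)\ge8D-n^\delta$. Since $\hat d\le4d'$, we conclude that
\begin{equation}\label{eq:K}
K\le17D,\qquad\text{and either }K\ge3D\text{ or }D\le4\epsilon d'.
\end{equation}

A marked agent has at least $D/2$ clean parts. Each has value at least $1-\tau/\epsilon\ge\frac12$ outside $C$. By Lemmas~\ref{lem:bag} and~\ref{lem:color}, with overwhelming probability she is $(\epsilon rD/4,\epsilon\tau)$-rich in $M_2\setminus C$, and $\epsilon rD/4\ge16Ak$. Given the opening, the coloring and the marks, $N'$ arrives in uniformly random order. So all marked agents are satisfied with probability $1-O(D^{-1/20})=1-O(n^{-\delta/10})$.

\emph{Unusable tokens.} For an unmarked agent $i$, let $\loss_i=|\Lambda_i\setminus U|$. There are four kinds of such tokens.
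\begin{itemize}[nosep]
\item At most $D$ are dummies of clean parts.
\item At most $\epsilon d_i$ are other dummies, since each of their parts contains more than $1/\epsilon$ items of $C\setminus\Lambda_i$.
\item With overwhelming probability, at most $3\epsilon d_i+\log^2n$ lie in $(M_1\cup M_2)\setminus C$.
\item At most $\epsilon\bar d$ are items of $C$ that were given to far agents.
\end{itemize}
Since $\log^2n\le\epsilon\bar d$ and $\bar d\le2d'$, we obtain
\begin{equation}\label{eq:loss}
\loss_i\le D+4\epsilon(d_i+d').
\end{equation}

\emph{Disagreement.} For a token $g$, let $y_g$ be the fraction of agents $j\in N'$ with $g\in\Lambda_j\triangle C$. By (b), $y_g\le\frac34$. The fraction with $g\in\Lambda_j\triangle\Lambda_i$ is $1-y_g$ if $g\in\Lambda_i\triangle C$, and $y_g$ otherwise. In both cases it is at least $(y_g+\mathbf 1[g\in\Lambda_i\triangle C])/8$. Sum over $g$, and use $|\Lambda_j|=|\Lambda_i|$, to get
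\begin{equation}\label{eq:dis}
\frac1{|N'|}\sum_{j\in N'}|\Lambda_j\setminus\Lambda_i|\ge\frac{d_i+d'}{16}.
\end{equation}

Let $Z_i$ be the number of distinct items of $U\setminus\Lambda_i$ that are proposed by unmarked agents. An item that is a token of $x\le n$ unmarked agents is proposed with probability at least $x/(2n)$. Take expectations over the proposals only. By \eqref{eq:loss}, \eqref{eq:dis} and $|N'|\ge0.8n$,
\[\E Z_i\ge\frac1{2n}\Big(\sum_{j\in N'}|\Lambda_j\setminus\Lambda_i|-Kn-\sum_{j\text{ unmarked}}\loss_j\Big)\ge\frac{d_i+d'}{40}-\frac{K+D}2-4\epsilon d'.\]
With overwhelming probability, $Z_i\ge\frac12\E Z_i-\log^2n$ for every $i$. Using $\log^2n\le\epsilon d'$ and \eqref{eq:loss}, we get
\begin{equation}\label{eq:slack}
K+Z_i-\loss_i\ge\frac{3K-5D}4+\Big(\frac1{80}-7\epsilon\Big)(d_i+d')>0.
\end{equation}
The last inequality follows from \eqref{eq:K} and $12\epsilon<1/80$.

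\emph{Unmarked agents.} Let an unmarked agent $i$ arrive at time $t$. Each earlier agent took at most one item of $U$, and marked agents took none. Every item of $U$ proposed before $t$ has been taken. Each of the $n-t+1$ agents from time $t$ on contributes at most one to $K+Z_i$. So at least $K+Z_i-(n-t+1)$ earlier agents took nothing from $\Lambda_i\cap U$. Hence at most $n-K-Z_i$ items of $\Lambda_i\cap U$ are gone. By \eqref{eq:slack}, this is less than $|\Lambda_i\cap U|=n-\loss_i$, so she finds a free token.
\end{proof}

\subsection{Concentrated High-Valued Items}\label{sec:conc}

Here almost every agent must take one item of $C$, and $n-|C|$ agents must be served elsewhere if $|C|<n$. That number can be a constant, in which case Theorem~\ref{thm:rich} gives only a constant success probability. We can, however, choose which agents to serve elsewhere. The next lemma turns this freedom into overwhelming probability. It is a sampled form of the method of conditional expectations, similar to the online biasing procedures of~\cite{EMM}.

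\begin{lemma}[Selection]\label{lem:select}
Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ from an unknown distribution. Let $\mathcal E$ be a known set of $h$-tuples with $\Pr[(\xi_1,\dots,\xi_h)\in\mathcal E]\ge\frac12$, and let $L$ be a positive integer. There is an online rule that accepts or rejects each of at most $h(h+1)L$ terms on arrival, such that the accepted terms form a tuple in $\mathcal E$ with probability at least $1-3hLe^{-L/(72h^2)}$.
\end{lemma}
\begin{proof}
Let $V(x_1,\dots,x_t)$ be the probability that fresh draws complete $x_1,\dots,x_t$ to a tuple in $\mathcal E$. Put $\eta=1/(12h)$ and $a_t=\frac12-3t\eta$. We maintain $V(x_1,\dots,x_t)\ge a_t$. For $t=h$, this forces membership in $\mathcal E$.

In round $t$, reject $hL$ terms and use them as $L$ independent test completions. Then examine up to $L$ further terms $x$. Accept the first for which the empirical estimate of $V(x_1,\dots,x_{t-1},x)$ is at least $a_{t-1}-2\eta$.

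All estimates are within $\eta$ of the truth, except with probability $2Le^{-2L\eta^2}$. The true value lies in $[0,1]$ and has mean at least $a_{t-1}$, so it is at least $a_{t-1}-\eta$ with probability at least $\eta$. Some candidate has this property, except with probability $e^{-L\eta}$. Outside these two events, a term is accepted and its true value is at least $a_t$. Take a union bound over the rounds.
\end{proof}

\paragraph{Description of the algorithm.}
The \emph{default rule} gives agent $i$ a uniformly random free item of $\Lambda_i\cap C$. It applies to every agent who is not served by one of the three steps below.

Let the \emph{window} be the first $\lfloor n^{1/3}\rfloor$ agents of $N'$. Each of them draws an independent \emph{seed}, consisting of a uniform red/blue coloring of $M$ and a random tape for \Rich. Let $h$ be $n-|C|$ minus the number of agents served outside $C$ so far. Put $L=\lceil n^{0.1}\rceil$ and $s_0=\lceil n^{6\delta}\rceil$.

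\begin{enumerate}
\item While $h>0$, give any arriving agent who has a free high-valued item outside $C$ one such item. This decreases $h$ by one. Stop when $h\le0$, or after $L$ consecutive agents have no such item.
\item If $h>0$, fix its value and consider the following experiment on an $h$-tuple of agents with seeds. Using the first agent's seed, run \Rich\ with $k=k_0h$ on the red items outside $C$ that were free after step 1. Skip agents who are not $(Ak,\tau/2)$-rich in these items. Let $\mathcal E$ be the set of tuples in which all $h$ agents get value at least $\beta\tau/2$. Select $h$ agents by Lemma~\ref{lem:select}, and serve each on acceptance as in the experiment.

The first selected seed defines the blue items. If this step is not needed, all items are blue.
\item The \emph{rank} of an agent is the number $s$ of agents still to be served, including herself. After the window, agent $i$ is \emph{at risk} if $s>s_0$ and $d_i\ge s$. Such agents are served by \Few$(X,\lceil n^{5\delta}\rceil,0.1)$, where $X$ is the set of blue items outside $C$ that are free after the window.
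\end{enumerate}

\begin{lemma}\label{lem:conc}
The probability that the concentrated case occurs, (a)--(d) hold, and some agent of $N'$ is unsatisfied is $O(n^{-\delta})$.
\end{lemma}
\begin{proof}
We have $\big||C|-n\big|\le\bar d\le n^{4\delta}$. In particular $h\le n^{4\delta}$, so steps 1 and 2 end within the window. At most $2\bar d$ agents outside $B_1$ have $d_i\ge n/2$, so with probability $1-O(n^{4\delta-2/3})$ none of them is in the window. The default rule then succeeds throughout the window.

\emph{Steps 1 and 2.} At a cost of $O(n^{-1/3})$ in total variation, we may treat the agents of the window as independent uniform draws from $N'$. Suppose that step 1 ends with $h>0$. With overwhelming probability, at most an $n^{-0.05}$ fraction of $N'$ then has a free high-valued item outside $C$. Indeed, there are at most $n^{4\delta}$ possible stopping states along the run, and a false stop in any one has probability at most $e^{-n^{0.05}}$.

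At this point, $C$ and the items allocated outside it contain $n-h$ items in total. So every agent has at least $h$ parts that avoid them. If she has no free high-valued item outside $C$, then by Lemma~\ref{lem:bag} she is $(rh,\tau)$-rich in the free items outside $C$. By Lemma~\ref{lem:color}, she is $(Ak_0h,\tau/2)$-rich in the red ones, except with probability $e^{-rh/16}$. Given the coloring, the agents who are not skipped are i.i.d. The experiment thus fails with probability at most
\[h\big(n^{-0.05}+e^{-rh/16}\big)+\tfrac14\le\tfrac12.\]
By Lemma~\ref{lem:select}, step 2 succeeds with overwhelming probability. So after the window, at least $n-|C|$ agents have been served outside $C$.

\emph{Step 3.} Given $B_1$, agent $i$ has rank at most $d_i$ with probability at most $d_i/(n-|B_1|)$. The expected number of agents at risk is therefore at most $\bar d$. With probability $1-n^{-\delta}$, there are at most $n^{5\delta}$ of them.

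Consider an agent with $d_i\ge s_0$, and put $x=|\Lambda_i\setminus C|$ and $y=|C\setminus\Lambda_i|$. Then $x+y=d_i$ and $|x-y|\le\bar d$. Among her $x$ parts whose token is outside $C$, at most $y/2$ contain two or more items of $C$. Each of the others has value at least $\tau$ outside $C$: either it contains a high-valued token, or it loses at most one item, of value less than $\tau$. The number of these parts is at least $x-y/2\ge d_i/4-\bar d\ge s_0/5$.

With overwhelming probability, for \emph{every} seed in the window, she is $(s_0/20,\tau/2)$-rich in the blue items outside $C$. At most $|B_1|+n^{4\delta}$ of these items were allocated in the opening and in step 1, and step 2 used only red items. So she is $(s_0/30,\tau/2)$-rich in $X$. Since $s_0/30\ge\lceil n^{5\delta}\rceil^{1.1}$, Theorem~\ref{thm:few} applies.

\emph{The default rule for ranks above $s_0$.} After the window, let $o$ be the number of agents served outside $C$ before the agent of rank $s$. Every other earlier agent took one item of $C$, so $C$ has $s+|C|-n+o$ free items. As $n-|C|\le o\le|B_1|+n^{4\delta}+n^{5\delta}$, this number lies between $s$ and $s+s_0$. An agent of rank $s>s_0$ who is not at risk has $|C\setminus\Lambda_i|\le d_i<s$. She therefore finds a free token.

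\emph{The last $s_0$ agents.} Let $T$ be the union of the sets $C\setminus\Lambda_i$ over these agents. Given $B_1$, we have $\E|T|\le s_0\bar d$. So $|T|\le n^{11\delta}$ with probability $1-O(n^{-\delta})$. We show that all of $T$ is taken before these agents arrive.

There are at least $0.9\log_2n$ ranges of ranks $(2^j,2^{j+1}]$ with $s_0\le2^j\le n/4$. By (b), with overwhelming probability each item $g\in C$ is a token of at least $2^j/4$ agents in each range. At least $2^j/5$ of them are not at risk.

Condition on the arrival order and on all randomness other than that of the default rule. Steps 1--3 do not depend on the choices of that rule. Each of the above agents takes $g$, if it is still free, with probability at least $1/(2^{j+1}+s_0)\ge1/(3\cdot2^j)$. So $g$ survives all the ranges with probability at most
\[\exp\big(-\tfrac{0.9}{15}\log_2n\big)\le n^{-0.08}.\]
By a union bound, no item of $T$ survives, except with probability $n^{11\delta-0.08}$. Every remaining item of $C$ is then a token of each of the last $s_0$ agents, and at least $s_0$ such items remain.
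\end{proof}

\section{Discussion}

A constant fraction of the maximin share can be given to all subadditive agents online, with no information beyond a random arrival order. Three questions remain. What is the best constant, and in particular, is it below the best offline constant? Can the guarantee be achieved in polynomial time with demand queries? Our bids and matching strategies are not known to be efficiently computable. Finally, is a constant ratio possible when the agents come from known, independent but different distributions, in a fixed order?

\begin{thebibliography}{99}\small
\bibitem{Bud} E. Budish. The combinatorial assignment problem: approximate competitive equilibrium from equal incomes. \emph{J. Political Economy}, 2011.
\bibitem{CD} S. Chawla and T. Dang. A constant-factor single-sample prophet inequality for subadditive valuations. arXiv:2611.31685, 2026.
\bibitem{CHKMS} S. Chawla, Z. Huang, P. Kulkarni, R. Mehta and P. Shahkar. Single-or-Sample: online fair allocation for combinatorial agents. arXiv:2609.32286, 2026.
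\bibitem{Const} Constant-MMS allocations with subadditive valuations. arXiv:2612.31277, 2026.
\bibitem{CC} J. Correa and A. Cristi. A constant factor prophet inequality for online combinatorial auctions. \emph{STOC}, 2023.
\bibitem{DR} D. Dubhashi and D. Ranjan. Balls and bins: a study in negative dependence. \emph{Random Structures \& Algorithms}, 1998.
\bibitem{EMM} O. Etesami, S. Mahloujifar and M. Mahmoody. Computational concentration of measure: optimal bounds, reductions, and more. \emph{SODA}, 2020.
\bibitem{Fei} U. Feige. On maximizing welfare when utility functions are subadditive. \emph{SIAM J. Computing}, 2009.
\bibitem{FFP} P. Feldman, J. Friedman and N. Pippenger. Wide-sense nonblocking networks. \emph{SIAM J. Discrete Mathematics}, 1988.
\bibitem{GHSSY} M. Ghodsi, M. Hajiaghayi, M. Seddighin, S. Seddighin and H. Yami. Fair allocation of indivisible goods: beyond additive valuations. \emph{Artificial Intelligence}, 2022.
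\bibitem{HRS} N. Haghtalab, T. Roughgarden and A. Shetty. Smoothed analysis with adaptive adversaries. \emph{FOCS}, 2021.
\bibitem{Hoe} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. American Statistical Association}, 1963.
\bibitem{KMS} P. Kulkarni, R. Mehta and P. Shahkar. Online fair division: towards ex-post constant MMS guarantees. arXiv:2503.02088, 2025.
\bibitem{LS} B. Li and A. Sun. Toward constant-factor maximin share guarantees for subadditive valuations. arXiv:2611.05073, 2026.
\bibitem{LLMW} H. Li, Z. Lin, H. Miao and X. Wu. MMS allocation for chores with online agent arrivals. arXiv:2609.10960, 2026.
\bibitem{LWW} H. Li, F. Wang and X. Wu. Randomized algorithm for MMS allocation of chores with online agent arrivals. arXiv:2610.15443, 2026.
\bibitem{McD} C. McDiarmid. On the method of bounded differences. \emph{Surveys in Combinatorics}, 1989.
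\bibitem{NPS} R. Neogi, K. Pashkovich and C. Swamy. Constant-factor maximin share allocations over subadditive valuations. arXiv:2612.35816, 2026.
\bibitem{RWW} A. Rubinstein, J. Z. Wang and S. M. Weinberg. Optimal single-choice prophet inequalities from samples. \emph{ITCS}, 2020.
\bibitem{Zhou} Z. Zhou. Sharp asymptotics for online maximin share allocation with known types. arXiv:2611.31732, 2026.
\end{thebibliography}
\end{document}
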